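# The exact minimum of $E(s^2)$ for all but linearly many numbers of factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-level supersaturated design with an even number $N$ of runs has at most $M=\frac12\binom N{N/2}$ factors. We determine the minimum of $E(s^2)$ for every even $N$ and every number of factors $m$ with $CN\le m\le M-CN$, where $C$ is an absolute constant. The minimum equals the Ryan–Bulutoglu refinement of the Bulutoglu–Cheng bound. In particular, for each $N$ we answer an existence question of Bulutoglu and Cheng for all but a bounded number of multiples of $N-1$. We do not assume the Hadamard conjecture.

## 1. Introduction

Let $N$ be even. A *design* is an $N\times m$ matrix $X$ with entries $\pm1$ whose columns sum to zero, with no two columns equal or opposite. Thus $m\le M:=\frac12\binom N{N/2}$. With $X^TX=(s_{ij})$, the problem is to minimize
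$$E(s^2)=\frac1{m(m-1)}\sum_{i\ne j}s_{ij}^2 .$$

### Known lower bounds

Nguyen [12] and Tang and Wu [15] proved $E(s^2)\ge N^2(m-N+1)/((m-1)(N-1))$. Equality requires $m=q(N-1)$ with $4\mid qN$. It is then equivalent to the existence of a balanced incomplete block design BIBD$(N-1,m,N/2-1)$ with distinct blocks [3]. The three parameters are the number of points, the number of blocks and the block size.

Butler, Mead, Eskridge and Gilmour [2] and Bulutoglu and Cheng [1] improved this bound. Choose an integer $q$ with
$$m+q\equiv2\pmod 4,\qquad d:=|m-q(N-1)|\le2N-2 .$$
Put $g_0=(m+q)^2N-q^2N^2-mN^2$, and define $\Lambda$ by the following table.

| Case | $d<N-1$ | $d>N-1$ |
|---|---|---|
| I: $4\mid N$ | $2N^2-4N$ | $\min\{4Nd-2N^2+4N,\ 4N^2-4N\}$ |
| II: $4\nmid N$, $q$ even | $2N^2-4N+8$ | $\min\{(4N-8)d-2N^2+20N-24,\ 4N^2-4N\}$ |
| III: $4\nmid N$, $q$ odd | $2N^2-4N$ | $\min\{4Nd-2N^2+4N,\ 4N^2-12N+8d+8\}$ |

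Here $d\equiv2\pmod4$ in Cases I and II, and $4\mid d$ in Case III. Theorem 3.1 of [1] gives
$$m(m-1)E(s^2)\ge g_0+\Lambda. \tag{1}$$
The best known general bound is that of Ryan and Bulutoglu [14]; see also [4, 11]. When $4\nmid N$, it rounds the right side of (1) up to the next number of the form $4m(m-1)+64j$ with $j\ge0$. It is not always attained, for example at $(N,m)=(14,16)$; see [11].

### Known constructions

Optimal designs are known from Hadamard matrices [2, 15], from difference families when $N-1$ is a prime power [1], from adding or deleting one or two columns [3], and from computer searches for small $N$ [11, 14].

Bulutoglu and Cheng asked whether the Nguyen–Tang–Wu bound is attained at every admissible multiple of $N-1$. For arbitrary $N$, the strongest result I know follows from Kuperberg, Lovett and Peled [9, Theorem 1.4]. It gives the admissible multiples with $N^c\le m\le M-N^c$, for an unspecified constant $c$.

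### New results

**Theorem 1.** There is an absolute constant $C$ such that, for every even $N$ and every $m$ with $CN\le m\le M-CN$,
$$\min_X E(s^2)=\frac{g_0+\Lambda+\varepsilon}{m(m-1)} .$$
Here $\varepsilon=32$ in Case III when $d<N-1$ and $N-2-d\equiv4\pmod 8$, and $\varepsilon=0$ otherwise. This value is the Ryan–Bulutoglu bound.

**Corollary 2.** There is an absolute constant $C'$ such that a BIBD$(N-1,q(N-1),N/2-1)$ with distinct blocks exists whenever $N$ is even, $4\mid qN$, and $C'\le q\le M/(N-1)-C'$.

Thus the polynomial margin $N^c$ becomes linear, and every $m$ in the range is covered, whether or not it is a multiple of $N-1$. The linear order is best possible. Supersaturation requires $m\ge N$, and Section 7 shows that the Ryan–Bulutoglu bound is not attained for $M-N+7\le m\le M-6$ when $N\ge38$.

The constants are large and I have not computed them. Settling the remaining values of $q$ affirmatively would prove the Hadamard conjecture, which is the case $q=1$, or equivalently $q=M/(N-1)-1$.

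Both results follow from a theorem on Gram matrices. Write $J$ for the all-ones matrix, $\|A\|$ for the Frobenius norm, and
$$\|A\|_{\rm off}=\max_i\sum_{j\ne i}|A_{ij}|.$$
A symmetric integer matrix $F$ is a *$K$-step matrix* if its index set is partitioned into at most $K$ ordered classes with the following property. The entry at the $i$th element of class $s$ and the $j$th element of class $t$ is $\varphi_{st}(i-j)$, where $\varphi_{st}:\mathbb Z\to[-K,K]$ has at most $K$ jumps. A jump is an $x$ with $\varphi_{st}(x)\neq\varphi_{st}(x+1)$.

**Theorem 3.** For every $K$ there is $C_K$ with the following property. Let $N$ be even and $C_KN\le m\le M-C_KN$. Let $G$ be a symmetric integer $N\times N$ matrix with constant diagonal $m$. Suppose that

* (a) $G\mathbf 1=0$, and $G_{ij}\equiv m-1+\pi_i\pi_j\pmod4$ for some $\pi\in\{\pm1\}^N$;
* (b) $\|G+qJ-F\|_{\rm off}\le K$ for some integer $q$ and some $K$-step matrix $F$ on whose classes $\pi$ is constant.

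Then $G=XX^T$ for a design $X$.

### Method and tools

We divide almost all rows into groups of a fixed size $k$. Columns that are constant on the groups are obtained by induction. The other columns are built from Hadamard and conference matrices, and their Gram matrix is then corrected exactly by local switches. The leftover rows are carried through the induction as rows of weight zero, and their number stays bounded.

The recursion extends the doubling idea of [2]. The switches are trades, in the spirit of Graver and Jurkat [7] and Wilson [16]. Reserving them in advance is the absorption method, as in [8]. Concatenating Paley matrices to obtain a prescribed length comes from work of de Launey and Gordon [5, 6].

The proofs of Theorems 1 and 3 use three known facts.

* **(F1)** For each odd prime $p$ there is a Hadamard matrix of order $2(p+1)$ [13].
* **(F2)** Every sufficiently large odd integer $x$ is a sum of three primes, each at least $x/4$. See [10] for a much stronger statement.
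* **(F3)** For each power of two $c\ge2$ there is a conference matrix of order $c$: a matrix $A$ with zero diagonal, other entries $\pm1$, and $AA^T=(c-1)I$. Start from $\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and iterate $A\mapsto\begin{pmatrix}A&A+I\\A-I&-A\end{pmatrix}$.

## 2. Weights and switches

Let $V$ be a set of $n$ rows with weights $w\in\{0,1\}^V$. Let $V_0$ and $V_1$ be the sets of rows of weight $0$ and $1$, and assume $N=|V_1|\ge4$ is even. A vector $x$ is *balanced* if $w\cdot x=0$.

Let $\Omega$ be the set of balanced sign vectors, with $x$ and $-x$ identified, and put $M=|\Omega|$. Then
$$2^{n-1}/(n+1)\le M\le 2^{n-1}.$$
For a list $S$ of vectors put $\Gamma(S)=\sum_{x\in S}xx^T$. The matrix $\bar\Gamma=\Gamma(\Omega)/M$ has diagonal $1$ and off-diagonal entries $-w_iw_j/(N-1)$.

A sum of $m$ signs is congruent modulo $4$ to $m-1$ plus their product. So if $S$ consists of $m$ sign vectors with entrywise product $\pi$, then
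$$\Gamma(S)_{ij}\equiv m-1+\pi_i\pi_j\pmod 4. \tag{2}$$
In particular, condition (a) of Theorem 3 is necessary.

A *target* is a symmetric matrix $G$ on $V$ with entries in $4\mathbb Z$, constant diagonal $m$, and $Gw=0$. It is *realizable* if, for every $\Phi\subseteq\Omega$ with $|\Phi|\le6$, there is a set $S\subseteq\Omega\setminus\Phi$ with $\Gamma(S)=G$.

Write $u\circ v=uv^T+vu^T$. Let $u,v,t\in\{0,\pm1\}^V$ be nonzero balanced vectors whose supports partition $V$. The *switch*
$$\{u+v+t,\ u+v-t\}\longrightarrow\{u-v+t,\ u-v-t\}$$
changes $\Gamma$ by $-4\,u\circ v$. Replacing $v$ by $-v$ gives the opposite change.

Fix distinct *anchors* $a,b,c\in V_1$ and an order on $V$. The *basic matrices* are
$$B_{ij}=(e_i-w_ie_a)\circ(e_j-w_je_b)\qquad(i<j,\ \ i,j\notin\{a,b\}),$$
$$B_i=(e_i-w_ie_c)\circ(e_a-e_b)\qquad(i\notin\{a,b,c\}).$$
There are fewer than $n^2/2$ of them.

**Lemma 4.** Let $\Delta$ be real and symmetric, with zero diagonal and $\Delta w=0$. Then
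$$\Delta=\sum\Delta_{ij}B_{ij}+\sum\beta_iB_i,\qquad|\beta_i|\le\sum_j|\Delta_{ij}| .$$
If $\Delta$ is integral, so are the $\beta_i$.

*Proof.* The matrix $\Delta'=\Delta-\sum\Delta_{ij}B_{ij}$ vanishes outside rows and columns $a,b$. Since $\Delta'w=0$, we have $\Delta'_{ib}=-\Delta'_{ia}$ for $i\ne a,b$. Put
$$\beta_i=\Delta'_{ia}=\Delta_{ia}+\sum_{h<i,\ h\ne a,b}w_h\Delta_{hi}.$$
Then $\Delta'-\sum\beta_iB_i$ is supported on $\{a,b,c\}^2$. A symmetric $3\times3$ matrix with zero diagonal and zero row sums is zero. ∎

## 3. Targets with many columns

**Lemma 5.** Let $n$ be sufficiently large. Let $G$ be a target with $n^9\le m\le M/2$, and suppose all entries of $G-m\bar\Gamma$ have absolute value at most $n^2$. Then $G$ is realizable.

*Proof.* Fix $\Phi$. All bounds on entries below are in absolute value.

*Reserving columns.* For each basic matrix $B$, reserve $n^3$ switches with effect $4B$ and $n^3$ with effect $-4B$. For each $i\ne a$, also reserve one replacement $u_i+t\to-u_i+t$, where $u_i=e_i-w_ie_a$ and $t$ is a balanced sign vector on the complement of its support.

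Each time there are at least $2^{n-4}/n$ choices of $t$, and each column already used excludes at most two. So we can make all old and new columns distinct and outside $\Phi$. Let $P$ be the set of old columns. Let $Z$ consist of the old columns, the new columns and $\Phi$. Then $|Z|\le5n^5$.

*A fractional solution.* Put $U=\Omega\setminus Z$, $m_1=m-|P|$ and $p=m_1/|U|$. Then $n^9/(2M)\le p\le2/3$. The matrix
$$\Delta=G-\Gamma(P)-p\Gamma(U)=(G-m\bar\Gamma)+(|P|\bar\Gamma-\Gamma(P))-p(|Z|\bar\Gamma-\Gamma(Z))$$
has zero diagonal, satisfies $\Delta w=0$, and has entries at most $21n^5$. By Lemma 4, $\Delta=\sum\alpha_BB$ with $\sum|\alpha_B|\le32n^7$.

For $B=u\circ v$, define $\psi_B$ on $\Omega$ to be $1$ on the vectors $u+v+t$, to be $-1$ on the vectors $u-v+t$, and to be $0$ elsewhere. Its support has size $c_B\ge M/(4n)$. Pairing $t$ with $-t$ gives
$$\sum_x\psi_B(x)xx^T=c_BB.$$
So $\delta=\sum_B\alpha_B\psi_B/c_B$ satisfies $\sum_x\delta(x)xx^T=\Delta$ and $|\delta|\le128n^8/M$. Hence $f=p+\delta$ takes values in $[0,1]$, and
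$$\Gamma(P)+\sum_{x\in U}f(x)xx^T=G-\sum_{x\in Z}\delta(x)xx^T .$$
The last sum has entries smaller than $1$.

*Rounding.* Take a vertex of the polytope of functions $U\to[0,1]$ that give the same matrix $\sum_{x\in U} f(x)xx^T$. It has at most $\binom n2+1\le n^2/2$ fractional values. Its total mass differs from $m_1$ by less than $1$. We can therefore round the fractional values to get a set of exactly $m_1$ columns. Add $P$ to this set.

Use the reserved replacements to make the entrywise product $\pi$ of the $m$ columns equal to $1$ at every $i\ne a$. Since $\prod_{i\in V_1}\pi_i=(-1)^{mN/2}=1$, also $\pi_a=1$. By (2), the resulting set $S$ has $\Gamma(S)\equiv0\pmod4$.

The entries of $G-\Gamma(S)$ are at most $1+n^2/2+2n\le n^2$. Lemma 4 writes $(G-\Gamma(S))/4$ as an integer combination of basic matrices with coefficients at most $n^3$. The reserved switches remove this error. ∎

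## 4. The recursion

Fix $K$. Let $k$ be a power of two that is sufficiently large in terms of $K$, and in particular $k\ge16(K+3)$. Put
$$\rho=(K+3)k,\qquad\ell=2(k-1).$$
Constants in $O(\cdot)$ depend only on $K$. Constants in $O_k(\cdot)$ and $\gg_k$ may also depend on $k$.

For a positive multiple $Q$ of $4$, call a target $G$ *$Q$-tame* if:

* **(T1)** $|V_0|\le\rho$, and all off-diagonal entries in the rows of $V_0$ are zero;
* **(T2)** the restriction $E$ of $G+QJ$ to $V_1$ satisfies $\|E-F\|_{\rm off}\le k^2$ for some $K$-step matrix $F$ with entries in $4\mathbb Z$.

**Proposition 6.** There are $n_0$ and $Q_0$ such that every $Q$-tame target with $n\ge n_0$, $Q\ge Q_0$ and $m\le M/2$ is realizable.

*Proof.* Choose $n_0$ large in terms of $k$, and then $Q_0$ large in terms of $n_0$. We use induction on $n$.

Since $Gw=0$, every $i\in V_1$ satisfies
$$\sum_{j\ne i}E_{ij}=\lambda:=Q(N-1)-m,\qquad|\lambda|\le KN+k^2 .$$
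Thus $m\ge QN/2$, and $G-m\bar\Gamma$ has entries $O_k(1)$. If $m\ge n^9$, Lemma 5 applies.

So assume $m<n^9$. Then $n^9>Q_0$, so our choice of $Q_0$ ensures $n\ge2kn_0$. Fix a forbidden set $\Phi$.

### Step 1. A smaller tame target

Cut each class of $F$, starting from its first element, into *groups* of $k$ consecutive rows, leaving fewer than $k$ rows over. Discard the last two or three groups of a largest class so that the number $g$ of remaining groups is even. Let $\mathcal D$ be the set of remaining groups.

Let $R_1$ be the set of weight-one rows outside these groups, and let $R=R_1\cup V_0$. Then $r=|R_1|$ is even, $2k\le r\le\rho$, and $g\ge n/(2k)$.

Split $R_1$ into pairs, and split $V_0$ into pairs and at most one singleton. Two rows in the same pair are *twins*. Let $\mathcal T$ be the set of these pairs and the possible singleton. Then $|\mathcal T|\le\rho/2+\rho/2=\rho$.

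The new row set is $V'=\mathcal D\cup\mathcal T$, with weights $w'=1$ on $\mathcal D$ and $w'=0$ on $\mathcal T$. We have $n_0\le|V'|<n$.

Let $F'$ be the principal submatrix of $F$ on the first elements of the groups. It is a $K$-step matrix, with functions $x\mapsto\varphi_{st}(kx)$. Each row of $F$ has sum $\lambda+O(k^2)$ and is nonconstant on at most $K^2$ groups. Since also $r=O(k)$,
$$\sum_{D'\ne D}F'_{DD'}=\lambda/k+O(k)\qquad(D\in\mathcal D).$$

Choose $m'\equiv m\pmod{16\ell}$ with $m'=Q(g-1)-\lambda/k+O(k)$. Then $m'=m/k+O(Q+k)$, so
$$0<m'\le2m/k. \tag{3}$$

Consider the matrix on $\mathcal D$ with diagonal $m'$ and off-diagonal entries $F'_{DD'}-Q$. Its row sums are $4\sigma_D$ for integers $\sigma_D=O(k)$. Since the matrix is symmetric and $g$ is even, $\sum\sigma_D$ is even.

There is a symmetric integer matrix $Y$ with zero diagonal, row sums $\sigma_D$, and $\|Y\|_{\rm off}=O(k)$. To construct it, first join the indices with odd $\sigma_D$ in pairs by edges of weight $1$. Then order $\mathcal D$ cyclically. Weights $1,1,-1$ on the edges $\{D,D+1\}$, $\{D,D+2\}$, $\{D+1,D+2\}$ change only the row sum at $D$, and change it by $2$. Add a suitable multiple of this triangle for each $D$.

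Subtract $4Y$ from our matrix on $\mathcal D$, and take the direct sum with $m'I$ on $\mathcal T$. The result $G'$ is a target. It is $Q$-tame because $O(k)\le k^2$. Moreover $m'<n^9\le M'/2$, since the number $M'$ of balanced columns on $V'$ is exponential in $g$. By induction, $G'$ is realizable.

Define the injective linear map $\mathcal L:\mathbb R^{V'}\to\mathbb R^V$ as follows. A value $z$ is copied to all rows of a group, becomes $(z,-z)$ on a pair of twins, and stays $z$ on the singleton. This map preserves balance.

Realize $G'$ while avoiding the preimages of $\Phi$, and apply $\mathcal L$. We get $m'$ distinct *lifted columns* outside $\Phi$, all constant on every group. It remains to realize
$$H=G-\mathcal LG'\mathcal L^T,$$
a target with diagonal $m-m'$.

Call distinct groups $D,D'$ *linked* if $H$ is not identically zero on $D\times D'$. For $i\in D$ and $j\in D'$,
$$H_{ij}=(E_{ij}-F_{ij})+(F_{ij}-F'_{DD'})+4Y_{DD'}.$$
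For fixed $D$, the middle term is nonzero for at most $2K^2$ groups $D'$. Hence each group is linked to $O_k(1)$ others.

Let $\chi_{ij}$ be $1$ for twins and $0$ otherwise. The off-diagonal entries of $H$ are
$$H_{ij}=\begin{cases}
0& i,j\text{ in distinct unlinked groups},\\
O_k(1)& i,j\text{ in linked groups},\\
-Q-m'+O_k(1)& i,j\text{ in the same group},\\
-Qw_j+O_k(1)& i\notin R,\ j\in R,\\
m'\chi_{ij}+O_k(Q)& i,j\in R.
\end{cases}\tag{4}$$

We will build the remaining columns in fours:
$$z+y,\quad z-y,\quad z+y',\quad z-y'. \tag{5}$$
The *background* $z\in\{0,\pm1\}^V$ is balanced. The *foregrounds* $y,y'$ are balanced sign vectors on the zero set of $z$. They form a *couple*, meaning that $y'\ne\pm y$. The four columns contribute
$$4zz^T+2yy^T+2y'y'^T \tag{6}$$
to the Gram matrix.

### Step 2. Distributions for the foregrounds

*The distribution $\nu$.* For two groups $D,D'$, define a random balanced sign vector $y$ on $D\cup D'\cup R$ as follows.

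* With probability $1/2$, use independent uniform signs on $D\cup D'$. Otherwise make $y$ constant on each of $D,D'$, with independent uniform signs.
* Use independent uniform signs on $V_0$.
* Choose the entries on $R_1$ uniformly subject to balance. This is possible because $r\ge2k$ is even.

Put $\theta=(k+1)/(2r)$, so that $1\le1/\theta\le2(K+3)$. For $i\ne j$, the value of $\mathbb E_\nu\,y_iy_j$ is

* $0$ on $D\times D'$;
* $1/2$ within a group;
* $-\theta w_j$ for $i\notin R$ and $j\in R$;
* a constant times $w_iw_j$ on $R\times R$.

*The distribution $\mu_\tau$.* For $0\le\tau\le1/8$ we need a distribution on balanced sign vectors on $R$ with
$$\mathbb E\,y_iy_j=\tau\chi_{ij}+\text{const}\cdot w_iw_j\qquad(i\ne j). \tag{7}$$
The uniform distribution $\mu_0$ has this form with $\tau=0$.

On $R_1$, take a uniform balanced vector among those in which at most one pair of twins has unequal entries. The correlation of twins is at least $1-4/r$, and the other correlations are equal and negative. Mixing with the uniform distribution on $R_1$ gives (7) there with coefficient exactly $1/2$. On $V_0$, independently, give each pair uniform signs that agree with probability $3/4$, and give the singleton a uniform sign.

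This defines a distribution $\mu^*$ satisfying (7) with coefficient $1/2$. Put $\mu_\tau=(1-2\tau)\mu_0+2\tau\mu^*$.

*Forming couples.* Under $\nu$ or $\mu_\tau$, each balanced sign vector has probability $\gg_k1$, and each set $\{y,-y\}$ has probability at most $1/3$. This has the following consequence.

> **(P)** Let $s$ be large in terms of $k$. Take a multiset of $2s$ vectors whose multiplicities are within $1$ of $2s$ times their probabilities. It can be split into $s$ couples so that every possible couple occurs $\gg_ks$ times.

Indeed, set aside $\lfloor\eta s\rfloor$ copies of every couple, for a small $\eta\gg_k1$. No class $\{y,-y\}$ makes up more than half of what remains. List the remaining vectors class by class, and pair the $i$th vector of the first half with the $i$th vector of the second half.

The probabilities of $\nu$ are rational. So there is $T=O_k(1)$ and a *standard list* of $T\ell$ couples that contains every couple and whose $2T\ell$ vectors have distribution exactly $\nu$.

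### Step 3. The backgrounds

Let $X_k$ be the Sylvester Hadamard matrix of order $k$ with its constant column deleted. Put
$$W=\begin{pmatrix}X_k&X_k\\X_k&-X_k\end{pmatrix}.$$
Its $\ell$ columns are orthogonal and sum to zero on each half. Also $WW^T=2I_2\otimes(kI-J)$.

A *sheet* is made from a perfect matching of $\mathcal D$ and a Hadamard or conference matrix $A$ of order at least $g/2$. Assign distinct rows of $A$ to the $g/2$ matched pairs uniformly at random, and multiply them by independent random signs. Call the resulting matrix $A_0$. The backgrounds of the sheet are the columns of $A_0\otimes W$, extended by zero on $R$. Their Gram matrix is block diagonal, with a multiple of $kI-J$ on each group. Different sheets use independent randomness.

*Conference sheets.* Let $c$ be the power of two with $g/2\le c<g$, and use the conference matrix of order $c$. Such a sheet has $c\ell$ backgrounds. For each matched pair $\{D,D'\}$, exactly $\ell$ of them have zero set $D\cup D'\cup R$. The others have zero set $R$. Call a background *plain* if its zero set is $R$.

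The graph of linked pairs has maximum degree $O_k(1)$, and $g$ is even. So its edges are covered by a nonempty family of $O_k(1)$ perfect matchings of $\mathcal D$.

A *batch* consists of $T$ conference sheets with the same matching. Take
$$b=\lfloor Q/(4T\ell\theta)\rfloor$$
batches, using the matchings of the family in turn. Each matching is used in $\gg_kQ$ batches.

*Hadamard sheets.* Define $L$ by $m-m'=4\ell(bTc+L)$. By the choice of $m'$, $L$ is an integer divisible by $4$. Also
$$4\ell bTc\le Qg/\theta\le2(K+3)QN/k\le m/4 .$$
With (3), this gives $4\ell L\ge m/2$, and hence $L\ge Qg/32$.

Apply (F2) to $L/2-3$, and then (F1). This writes $L$ as a sum of three Hadamard orders, each at least $L/4\ge g$. Take one sheet for each, with any matching. All their backgrounds are plain. We now have exactly $(m-m')/4$ backgrounds.

*Separation.* Call two vectors *separated* if their entrywise product takes both values $1$ and $-1$. We claim that with positive probability all backgrounds are separated from one another and from the members of $\Phi$. There are three cases.

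1. Take a background and either a member of $\Phi$ or a background of another sheet. Both are nonzero on at least $g/2-3$ matched pairs of the first sheet. The random signs make the failure probability at most $2^{4-g/2}$.
2. Take two backgrounds in one sheet that use different columns of $W$. They are separated on any matched pair where both are nonzero.
3. Take two backgrounds in one sheet that use the same column of $W$. They use different columns of $A$. The entrywise product of these is nonnegative in at most $3/4$ of the rows of $A$, and nonpositive in at most $3/4$. The failure probability is at most $2(3/4)^{g/2}$.

There are $O(n^{18})$ pairs to consider, and $g\ge n/(2k)$. A union bound proves the claim. Fix such an outcome.

Every background takes both signs on some group, so it is also separated from every lifted column. Consequently, **however the zeros of the backgrounds are filled with signs**, columns from different backgrounds are distinct in $\Omega$. They are also distinct from the lifted columns and from the members of $\Phi$.

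### Step 4. An approximate realization

In each batch, each matched pair $\{D,D'\}$ has $T\ell$ backgrounds with zero set $D\cup D'\cup R$. Give them the couples of the standard list.

Let $s$ be the number of plain backgrounds, so $4s\ge m/2$. Put $\tau=m'/(4s)$. By (3), $\tau\le4/k\le1/8$. Give the plain backgrounds $s$ couples obtained from $\mu_\tau$ by (P).

Let $H^0$ be the Gram matrix of the resulting $m-m'$ columns (5). Its entries are divisible by $4$, by (6) and because $y$ and $y'$ have the same support.

We have $4bT\ell\theta=Q+O_k(1)$ and $4s\tau=m'$. So (6) and the correlations in Step 2 give, for some constants $\gamma_1,\gamma_2$ and all $i\neq j$,
$$H^0_{ij}=\begin{cases}
0& i,j\text{ in distinct groups},\\
\gamma_1& i,j\text{ in the same group},\\
-Qw_j+O_k(1)& i\notin R,\ j\in R,\\
m'\chi_{ij}+\gamma_2w_iw_j+O_k(1)& i,j\in R.
\end{cases}\tag{8}$$

Put $\Delta=(H-H^0)/4$. It is integral, has zero diagonal, and satisfies $\Delta w=0$. We now compare (4) with (8).

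Let $i$ lie in a group $D$. Outside $D$, row $i$ of $\Delta$ is supported on $R$ and the groups linked to $D$, and its entries there are $O_k(1)$. Its off-diagonal entries inside $D$ differ from one another by $O_k(1)$. Their sum is $O_k(1)$ because $\Delta w=0$. Hence
$$\sum_j|\Delta_{ij}|=O_k(1)\qquad(i\notin R). \tag{9}$$

Let $i\in R_1$. The entries $\Delta_{ij}$ with $j\in R_1\setminus\{i\}$ differ from one another by $O_k(Q)$. Their sum is $O_k(n)$, again because $\Delta w=0$. Entries on $R\times R$ that involve $V_0$ are $O_k(Q)$. Hence
$$\sum_j|\Delta_{ij}|=O_k(n+Q)\qquad(i\in R). \tag{10}$$

### Step 5. Exact correction

Apply Lemma 4 to $\Delta$, with anchors in $R_1$. We must perform the corresponding switches.

Suppose we need the change $-4\,u\circ v$, with the sign absorbed into $v$. Take a background $z$ whose zero set contains the supports of $u$ and $v$, and whose couple is
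$$y=u+v+t,\qquad y'=u+v-t.$$
Here $t$ is a balanced sign vector on the rest of the zero set. Such a $t$ exists because that set has a positive even number of weight-one rows.

Up to sign, the columns $z+y$ and $z-y'$ are $u+v\pm(t+z)$, so they can be switched. Afterwards the four columns belonging to $z$ are $z$ plus
$$u-v+t,\qquad-u+v+t,\qquad-u-v-t,\qquad u+v-t .$$
These are still four different balanced fillings of $z$.

It remains to check that there are enough backgrounds to use each at most once.

* Consider a basic matrix with nonzero coefficient that involves a row outside $R$. It is supported in $D\cup D'\cup R$ for some pair $\{D,D'\}$ in one of our matchings. Its coefficient is $O_k(1)$, by (9). Each such pair therefore needs $O_k(1)$ switches in total, while each of its couples occurs $\gg_kQ$ times.
* There are $O_k(1)$ basic matrices supported in $R$. By (10), they need $O_k(n+Q)$ switches in total. Each couple on $R$ occurs $\gg_km\gg Qn$ times.

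Since $n$ and $Q$ are both large, the supply suffices in both cases. After the switches the Gram matrix is exactly $H$. By Step 3, these columns and the lifted columns are all distinct and avoid $\Phi$. Together they realize $G$. ∎

## 5. Proof of Theorem 3

Now all rows have weight one. If $C_K$ is large, the range of $m$ is empty unless $N$ is large.

*Reduction to $m\le M/2$.* The matrix $\Gamma(\Omega)$ has diagonal $M$ and constant off-diagonal entry $-q^*$, where $q^*=M/(N-1)$. Some two coordinates of a sign vector agree, so (2) gives $-q^*\equiv M\pmod4$. Hence $\Gamma(\Omega)-G$ satisfies (a) and (b), with parameters $M-m$, $q^*-q$, $-F$ and the same $\pi$. By taking complements in $\Omega$, we may assume $m\le M/2$.

*Reduction to a target.* List the rows class by class. Let $p$ be the number of negative entries of $\pi$. Summing the congruence in (a) over a row gives
$$p\equiv mN/2\pmod2. \tag{11}$$
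Choose $h\in\{3,4,5,6\}$ with $h\equiv m\pmod4$. We construct distinct $x_1,\dots,x_h\in\Omega$ with product $\pi$, each having $O(K)$ sign changes.

There are $N/2$ members of $\Omega$ represented by a vector that is positive exactly on an interval. Choose distinct $x_1,\dots,x_{h-2}$ among them so that $\pi'=\pi x_1\cdots x_{h-2}$ is not constant. By (11), both level sets of $\pi'$ have even size.

Let $x_{h-1}$ be positive on exactly half of each level set, taking elements that are consecutive within that level set. Put $x_h=\pi'x_{h-1}$. Both vectors are balanced, and they are distinct in $\Omega$. There are at least $N/4$ choices of $x_{h-1}$ up to sign. At most eight of them cause a coincidence with an earlier vector, so a suitable choice exists.

Put $\Phi=\{x_1,\dots,x_h\}$. By (2), $G-\Gamma(\Phi)$ is a target. Let
$$Q=4\lfloor q/4\rfloor,\qquad\tilde F=F+(Q-q)J-\Gamma(\Phi).$$
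Then $\|G-\Gamma(\Phi)+QJ-\tilde F\|_{\rm off}\le K$. Round the entries of $\tilde F$ down to multiples of $4$. Off the diagonal this changes only entries where the error is already nonzero, so the error becomes at most $4K$.

After we split the classes at the sign changes of the $x_i$, the rounded matrix is a $K'$-step matrix with $K'=O(K)$. So $G-\Gamma(\Phi)$ is $Q$-tame for the parameter $K'$. Since $q(N-1)=m+O(KN)$, the number $Q$ is large when $C_K$ is large. Proposition 6 realizes $G-\Gamma(\Phi)$ while avoiding $\Phi$. Adding the columns of $\Phi$ completes the design. ∎

**Proof of Corollary 2.** Apply Theorem 3 to $G=q(NI-J)$, with $F=0$ and $\pi=\mathbf1$. The congruence in (a) is the condition $4\mid qN$. The resulting design attains the Nguyen–Tang–Wu bound, and so gives the BIBD by [3]. ∎

## 6. Proof of Theorem 1

Take $q,d,g_0$ as in the introduction. For a design with $G=XX^T$, put
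$$E=G+qJ-(m+q)I.$$
Since $\|X^TX\|=\|G\|$ and $G\mathbf1=0$,
$$m(m-1)E(s^2)=g_0+\|E\|^2 .$$
The matrix $E$ has zero diagonal. After replacing $E$ by $-E$ if necessary, condition (a) of Theorem 3 says exactly the following.

> **(A)** Every row of $E$ sums to $d$. The rows split into parts of sizes $p\le N/2$ and $N-p$. Off-diagonal entries are $2$ modulo $4$ within a part, and $0$ modulo $4$ between the parts.

### The lower bound

For completeness, here is a short version of the argument in [1]. An entry $e\equiv2\pmod4$ satisfies $e^2\ge4$ and $e^2\ge4+8(e-2)$. An entry $e\equiv0\pmod4$ satisfies $2e^2\ge8e$. Summing the last two inequalities over the rows of the smaller part gives
$$\|E\|^2\ge4p(p-1)+4(N-p)(N-p-1)+8p\max(0,\ d-2p+2).$$
By (11), $p$ is even in Cases I and II and odd in Case III.

If $d<N-1$, drop the last term and take the largest allowed $p$. If $d>N-1$, the right side is concave in $p$, so its minimum is at the largest or smallest allowed $p$. This gives $\|E\|^2\ge\Lambda$, which is (1).

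### Optimal matrices

We construct $E$ satisfying (A) with $\|E\|^2=\Lambda+\varepsilon$. We may assume that $N$ is large.

Suppose $0\le\delta\le s-2$, $0\le j<s$, and $s\delta+j$ is even. Then there is a graph on $\mathbb Z_s$ with $j$ vertices of degree $\delta+1$ and all others of degree $\delta$:

* If $\delta$ is even, join vertices at cyclic distance at most $\delta/2$, and add the edges $\{i,i+\lfloor s/2\rfloor\}$ for $0\le i<j/2$.
* If $\delta$ is odd, join vertices at cyclic distance at most $(\delta+1)/2$, and delete the edges $\{2i,2i+1\}$ for $0\le i<(s-j)/2$.

The $j$ vertices of larger degree form at most two intervals.

For $\delta=(2s-2-d)/4$, let $A_s(j)$ be the matrix with zero diagonal, entry $-2$ on the edges of this graph, and entry $2$ elsewhere. Its rows sum to $d$, except for $j$ *short* rows that sum to $d-4$. Also $\|A_s(j)\|^2=4s(s-1)$.

Put $p_0=N/2$ in Cases I and III, and $p_0=N/2-1$ in Case II.

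**(i) $d<N-1$.** Take $E=A_{p_0}(0)\oplus A_{N-p_0}(0)$, which has $\|E\|^2=\Lambda$. Both values of $\delta$ are nonnegative integers.

The parity condition on $s\delta$ fails only in Case III with $(N-2-d)/4$ odd. In that case take $A_{N/2}(1)\oplus A_{N/2}(1)$, and put $4$ in the two positions joining the short rows. Then $\|E\|^2=\Lambda+32$.

**(ii) $d>N-1$, and $\Lambda$ is the first term of the minimum.** Start with blocks $2(J-I)$ on parts of sizes $p_0$ and $N-p_0$.

In Cases I and III, put $a=(d-N+2)/4$. Let the off-diagonal block be $4$ times a $0/1$ circulant with $a$ consecutive ones in each row. Then all rows sum to $d$, and
$$\|E\|^2=2N^2-4N+16Na=\Lambda.$$

In Case II we have $d\le3N/2-3$. Put $a=(d-N+4)/4$, so $2a\le p_0+2$. Take the circulant of order $p_0+2$ with $a$ consecutive ones in each row. Delete rows $0$ and $a$, which have disjoint supports. Use $4$ times the result as the off-diagonal block.

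All rows now sum to $d$, except for $p_0+2-2a$ rows of the larger part, which sum to $d+4$. Their number is even. Match them in pairs and change the corresponding entries from $2$ to $-2$. Then
$$\|E\|^2=2N^2-4N+8+32p_0a=\Lambda.$$

**(iii) $d>N-1$, and $\Lambda$ is the second term of the minimum.** In Cases I and II take $E=A_N(0)$.

In Case III take $A_{N-1}(d/4)$. The parity condition holds because $\delta+d/4=(N-2)/2$ is even. Add one row and column, with entry $4$ at the short rows and $0$ elsewhere. Then
$$\|E\|^2=4(N-1)(N-2)+8d=\Lambda.$$

### Realization

Each of these matrices is assembled from boundedly many constant blocks and intervals of cyclic band matrices, with changes on matchings. So it is within $K$ of a $K$-step matrix in $\|\cdot\|_{\rm off}$, for an absolute constant $K$, and the classes can be taken to refine the two parts.

Restore the sign of $E$ so that its row sums are $q(N-1)-m$. Then $G=(m+q)I-qJ+E$ satisfies the hypotheses of Theorem 3. We obtain a design with
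$$m(m-1)E(s^2)=g_0+\Lambda+\varepsilon.$$

If $\varepsilon=0$, this design is optimal by (1). If $4\nmid N$, every design has $s_{ij}\equiv2\pmod4$. Its value of $\sum_{i\ne j}s_{ij}^2$ is therefore $4m(m-1)+64j$ for some integer $j\ge0$. Our design exceeds the bound (1) by less than $64$. So it is optimal also when $\varepsilon=32$, and in all cases its value is the Ryan–Bulutoglu bound. ∎

## 7. A linear margin is necessary

**Proposition 7.** If $N\ge38$ and $M-N+7\le m\le M-6$, no design attains the Ryan–Bulutoglu bound.

*Proof.* For a design $X$ with $m$ columns put
$$\Xi(X)=\|XX^T-m\bar\Gamma\|^2=\sum_{i\ne j}s_{ij}^2+\frac{N^2m(N-1-m)}{N-1}.$$
Since $\Gamma(\Omega)=M\bar\Gamma$, the complementary design has the same value of $\Xi$. It has $t=M-m$ columns, where $6\le t\le N-7$. Hence
$$\Xi(X)\ge\frac{N^2t(N-1-t)}{N-1}\ge\frac{6N^2(N-7)}{N-1}>5N^2 .$$

On the other hand, $XX^T-m\bar\Gamma$ is obtained from $E$ by subtracting the mean of the off-diagonal entries from each of them. So $\Xi(X)\le\|E\|^2$. A design attaining the Ryan–Bulutoglu bound would have
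$$\|E\|^2\le\Lambda+64\le4N^2+4N+64<5N^2,$$
which is a contradiction. ∎
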